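# A finite-chain proof of the characterization of scalar Visco-Energetic solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof, from the definitions, of Minotti's characterization of Visco-Energetic solutions to one-dimensional rate-independent systems. The jump cost is defined through transitions on arbitrary compact sets. We show that it is an infimum over finite chains, so that optimal transitions never have to be constructed or analysed. The original statement needs corrections at certain jump times and at the ends of the time interval. We make these corrections and show by examples that they are necessary.

## 1. Setting and theorem

We use the setting of [3]. Fix $\alpha_\pm>0$, $\ell\in C^1([0,T])$, and $W\in C^1(\mathbb R)$ with $W'(x)\to\pm\infty$ as $x\to\pm\infty$. Let $\delta:\mathbb R^2\to[0,\infty)$ be continuous, and put
$$\Psi(v)=\alpha_+v^++\alpha_-v^-,\qquad \mathcal E_t(x)=W(x)-\ell(t)x,$$
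$$h_t(x,y)=\mathcal E_t(y)-\mathcal E_t(x)+\Psi(y-x)+\delta(x,y),\qquad R_t(x)=-\inf_y h_t(x,y).$$
A point $x$ is *stable* at time $t$ if $h_t(x,\cdot)\ge0$. We assume:

- **(δ1)** $\delta(x,y)=o(|y-x|)$ as $y\to x$, whenever $x$ is stable at some time.
- **(δ2)** $\delta(x,y)\ge\delta(x,v)+\delta(v,y)$ whenever $x\le v\le y$ or $x\ge v\ge y$.

In particular $\delta(x,x)=0$. Hence $R_t\ge0$, with equality exactly at the stable points.

A *transition* from $x$ to $y$ is a continuous map $\vartheta:E\to\mathbb R$ on a nonempty compact set $E\subset\mathbb R$, with $\vartheta(\min E)=x$ and $\vartheta(\max E)=y$. Its cost is
$$\operatorname{Var}_\Psi(\vartheta;E)+\sum_{\text{gaps }(r,s)\text{ of }E}\delta(\vartheta(r),\vartheta(s))+\sum_{s\in E\setminus\{\max E\}}R_t(\vartheta(s)).$$
Here $\operatorname{Var}_\Psi$ is the pointwise variation measured with $\Psi$, and the gaps are the bounded components of $\mathbb R\setminus E$. The infimum of these costs is $c_t(x,y)$.

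Let $u:[0,T]\to\mathbb R$ have bounded variation, and extend it by constants outside $[0,T]$. Write $u_l,u_r$ for its one-sided limits, $u'$ for its derivative measure, and $J$ for its set of discontinuities. Put $J^\pm=\{t:\pm(u_r(t)-u_l(t))>0\}$. The *half-jumps* in $[0,t]$ are the triples $(s,x,y)$ of the form
$$(s,u_l(s),u(s)),\quad 0<s\le t,\qquad\text{or}\qquad (s,u(s),u_r(s)),\quad 0\le s<t.$$
We write $\sum_{[0,t]}$ for a sum over them. The function $u$ is a *Visco-Energetic (VE) solution* if $u(t)$ is stable for all $t\notin J$ and, for every $t$,
$$\mathcal E_t(u(t))+\operatorname{Var}_\Psi(u;[0,t])+\sum_{[0,t]}\big(c_s(x,y)-\Psi(y-x)\big)=\mathcal E_0(u(0))-\int_0^t\ell'u\,ds.\tag{E}$$

The one-sided global slopes are
$$W'_{ir}(x)=\inf_{z>x}\frac{W(z)-W(x)+\delta(x,z)}{z-x},\qquad W'_{sl}(x)=\sup_{z<x}\frac{W(z)-W(x)+\delta(x,z)}{z-x}.$$
Consider the following conditions.

**(a)** For every $t\in[0,T]\setminus J$,
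$$-\alpha_-\le\ell(t)-W'_{sl}(u(t))\le\ell(t)-W'(u(t))\le\ell(t)-W'_{ir}(u(t))\le\alpha_+.\tag{S}$$

**(a′)** (S) holds for every $t\in(0,T)$.

**(b)** For every $t\in[0,T)$,
$$\begin{aligned}
W'(u_r(t))&=W'_{ir}(u_r(t))=\ell(t)-\alpha_+&&\text{if }t\in\operatorname{supp}(u')^+\setminus J^-,\\
W'(u_r(t))&=W'_{sl}(u_r(t))=\ell(t)+\alpha_-&&\text{if }t\in\operatorname{supp}(u')^-\setminus J^+.
\end{aligned}$$

**(c)** For every $t\in J$, the value $u(t)$ lies in the closed interval with endpoints $u_l(t)$ and $u_r(t)$. Throughout this interval, $W'_{ir}\le\ell(t)-\alpha_+$ if $t\in J^+$, and $W'_{sl}\ge\ell(t)+\alpha_-$ if $t\in J^-$.

> **Theorem.**
> 1. Every VE solution satisfies (a), (b) and (c). Moreover, (S) holds for $u_l(t)$ when $t>0$ and for $u_r(t)$ when $t<T$.
> 2. Conversely, let $u$ have bounded variation and satisfy (a′), (b) and (c). Then $u$ is a VE solution if and only if the following two conditions hold.
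>    - **(d₀)** If $0\in J$, then $h_0(u(0),\cdot)$ has a global minimizer on the closed half-line from $u(0)$ through $u_r(0)$.
>    - **(d$_T$)** $c_T(u_l(T),u(T))=\mathcal E_T(u_l(T))-\mathcal E_T(u(T))$.
>
>    Each is automatic if the value of $u$ at that endpoint is stable, and in particular if $u$ is continuous there.

## 2. Previous work and what is new

Rossi and Savaré [5] characterized scalar Energetic and Balanced Viscosity solutions, using the slopes above with $\delta=0$. Minotti and Savaré [4] introduced VE solutions. The theorem is due to Minotti [3, Theorem 3.8], apart from three corrections.

1. In [3], the sets $J^\mp$ are not removed in (b). That version is false (Example 1). No larger set of times is possible: at each removed time the other line of (b) applies, and the two lines are incompatible.
2. In [3], the converse has no endpoint conditions. That version is false at both endpoints (Examples 2 and 3). Part 2 says exactly when its conclusion holds.
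3. In [3], (δ2) is written only for increasing triples, but it is used in both orders. Assuming it in one order is not enough (Example 4). On the other hand, [3] requires strict inequality for distinct points, which we do not need.

The only earlier proof known to me is the one in [3]. It imports the existence of optimal transitions, their structure theorem and the energy inequality along transitions from [4], and a differential characterization from [2]. It then constructs an exact optimal transition. This takes infinite chains in each gap of a stable set, a case distinction, Hausdorff compactness, and a Dini-type lemma on compact sets. A separate Dini-derivative argument gives a monotonicity property of the slopes.

**The proof below uses none of these.** It rests on two observations.

- Finite chains already compute $c_t$ (Lemma 1). Lower bounds on the cost therefore follow by telescoping.
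- Raising the load by $\varepsilon$ makes the minimization scheme advance from every point of an admissible jump, with error at most $\varepsilon$ per unit length (Lemma 2). This replaces the construction of optimal transitions.

The only outside input is classical calculus for functions of bounded variation [1]. Sections 3–5 contain the whole proof.

Some ingredients are borrowed. Inequality (3) is the computation behind [3, Proposition 3.6]. Splitting an energy balance into nonnegative terms is standard; see [2]. A discrete jump cost involving the residual $R$ appears, for a different problem, in [6].

## 3. Four elementary facts

In Sections 3 and 4 the time is fixed and omitted. The reflection $x\mapsto-x$ preserves the hypotheses and exchanges left with right, so each statement has a mirror image.

Put $\alpha=\alpha_++\alpha_-$ and $F(x)=\mathcal E(x)+\alpha_+x$. Then
$$h(p,q)=F(q)-F(p)+\delta(p,q)+\alpha(p-q)^+.\tag{1}$$
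This is continuous and grows superlinearly in $q$, locally uniformly in $p$. Hence $h(p,\cdot)$ attains its minimum and $R$ is continuous. Define
$$g(p,q)=h(p,q)+R(p)=h(p,q)-\min h(p,\cdot)\ge0,$$
$$\sigma_+(x)=\inf_{z>x}\frac{h(x,z)}{z-x}=W'_{ir}(x)-\ell+\alpha_+,\qquad 
\sigma_-(x)=\inf_{z<x}\frac{h(x,z)}{x-z}=\ell+\alpha_--W'_{sl}(x).$$

**Stability.** A point $x$ is stable if and only if $\sigma_\pm(x)\ge0$. In that case, letting $z\to x$ and using (δ1) gives
$$0\le\sigma_+(x)\le F'(x),\qquad 0\le\sigma_-(x)\le\alpha-F'(x).\tag{2}$$
Thus stability is equivalent to (S).

**Splitting.** If $v$ lies between $p$ and $q$, then (δ2) gives
$$h(v,q)\le h(p,q)-h(p,v)\le g(p,q).\tag{3}$$

**Barrier.** Let $w<y$, with $y$ stable. By (3), $h(w,z)\ge h(w,y)$ for all $z\ge y$. Together with superlinear growth, this shows that for any $\varepsilon>0$,
$$h(w,z)\ge\varepsilon(z-w)\ \text{ for all }z\in[w,y]\quad\Longrightarrow\quad\sigma_+(w)>0.\tag{4}$$

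**No return.** If $p,z\le q$, then (δ2) gives $\delta(p,z)\le\delta(p,q)$ when $z\ge p$, and $\delta(p,z)\le\delta(q,z)$ when $z\le p$. So by (1),
$$h(q,z)\ge h(p,z)-h(p,q)+\alpha\big(q-\max\{p,z\}\big).\tag{5}$$

## 4. Two lemmas

A *chain* from $x$ to $y$ is a finite sequence $x=x_0,\dots,x_N=y$ with $N\ge0$. Its *excess* is $\sum_{i<N}g(x_i,x_{i+1})$. Put
$$e(x,y)=c(x,y)+\mathcal E(y)-\mathcal E(x).$$

**Lemma 1.** *The number $e(x,y)$ is the infimum of the excesses of the chains from $x$ to $y$. In particular, $0\le e\le g$, $e(x,x)=0$, and $e$ satisfies the triangle inequality.*

*Proof.* Let $k(p,q)=R(p)+\Psi(q-p)+\delta(p,q)$, and let $\hat c(x,y)$ be the infimum of $\sum k(x_i,x_{i+1})$ over chains. By telescoping, the claim is that $c=\hat c$. Chains are transitions, so $c\le\hat c$.

Conversely, take a transition $\vartheta:E\to\mathbb R$ from $x$ to $y$ of finite cost. Let $C(s)$ be the cost of its restriction to $E\cap(-\infty,s]$. For $r<s$ in $E$,
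$$C(s)-C(r)\ge R(\vartheta(r))+\Psi(\vartheta(s)-\vartheta(r)).\tag{6}$$
If $(r,s)$ is a gap, then $C(s)-C(r)=k(\vartheta(r),\vartheta(s))$. Since $R\circ\vartheta$ is continuous and summable, it vanishes at every limit point of $E$.

Fix $\lambda>1$ and put
$$A=\{s\in E:\hat c(x,\vartheta(s))\le\lambda C(s)\},\qquad m=\sup A.$$
The set $A$ contains $\min E$. It also contains $m$. Indeed, if points $s_n\in A$ increase strictly to $m$, then $R(\vartheta(m))=0$, and so
$$\hat c(x,\vartheta(m))\le\lambda C(s_n)+k(\vartheta(s_n),\vartheta(m))\le\lambda C(m)+o(1).$$

Suppose that $m<\max E$. We claim that some $s>m$ in $E$ satisfies
$$k(\vartheta(m),\vartheta(s))\le\lambda\big(C(s)-C(m)\big).$$
If a gap starts at $m$, take its other end. Otherwise $\vartheta(m)$ is stable, and by (δ1) and (6) any $s>m$ in $E$ close enough to $m$ works. But then $s\in A$, a contradiction.

Hence $\hat c(x,y)\le\lambda C(\max E)$. Let $\lambda\downarrow1$ and take the infimum over $\vartheta$. ∎

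Let $P$ be the set of points $w$ such that $h(w,\cdot)$ has a global minimizer in $[w,\infty)$. It contains every $w$ with $\sigma_-(w)\ge0$, and hence every stable point.

**Lemma 2.** *Let $x<y$.*

*(i) If $e(x,y)=0$, then $F(y)=\min_{[x,y]}F$, $x\in P$, and $\sigma_+\le0$ on $[x,y]$.*

*(ii) If $y$ is stable, $x\in P$, and $\sigma_+\le0$ on $[x,y]$, then $e(x,y)=0$.*

*Proof of (i).* Consider a chain from $x$ to $q$ with last step $(p,q)$ and excess $\Sigma$. We have
$$F(q)-F(x)+R(x)+\delta(p,q)\le\Sigma,\qquad F(q)-F(v)\le\Sigma\quad\text{for }x\le v<q.\tag{7}$$
The first inequality follows by summing (1). For the second, choose a step with $x_i\le v<x_{i+1}$. By (3), $F(x_{i+1})-F(v)\le g(x_i,x_{i+1})$. Now add $F(x_{j+1})-F(x_j)\le g(x_j,x_{j+1})$ for all $j>i$.

Taking $q=y$ and $\Sigma\to0$ gives $F(y)=\min_{[x,y]}F$.

Fix $v\in[x,y]$. For each $n$, take a chain from $x$ to $y$ of excess at most $n^{-2}$. Stop it at its first point $q_n\ge\min\{v+1/n,\,y\}$, and let $p_n$ be the preceding point. By (7), all points of these chains lie in the compact set $\{F\le F(x)+1\}$. Along a subsequence,
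$$p_n\to p,\qquad q_n\to q,\qquad p\le v\le q,\qquad g(p,q)=0.$$
When $v=x$, the first inequality of (7) and $\delta(x,q)\le\delta(p,q)$ give $g(x,q)=0$ in the limit. Thus $x\in P$.

Now suppose that $\sigma_+(v)>0$. Since $h(v,q)\le0$ by (3), we must have $q=v$. Then (5) gives $\sigma_-(v)\ge0$. So $v$ is stable, and (2) gives $F'(v)>0$. If $v=y$, this contradicts $F(y)=\min_{[x,y]}F$. If $v<y$, it contradicts (7), which for large $n$ gives
$$F(q_n)-F(v)\le n^{-2}\le(q_n-v)/n.$$

*Proof of (ii).* Fix $0<\varepsilon<\alpha$ and put
$$A=\{w\in P\cap[x,y]:e(x,w)\le\varepsilon(w-x)\}.$$
Then $x\in A$. We claim that every $w\in A$ with $w<y$ has a *successor*: a point $q\in A$ with $q>w$ and $g(w,q)\le\varepsilon(q-w)$.

Let $q$ minimize $h(w,z)-\varepsilon z$ over $z\in[w,y]$. Since $\sigma_+(w)\le0$, (4) shows that $q>w$. Since $w\in P$ and $h(w,z)\ge h(w,y)$ for $z\ge y$, the function $h(w,\cdot)$ has a global minimizer $z_0\in[w,y]$. Therefore
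$$g(w,q)=h(w,q)-h(w,z_0)\le\varepsilon(q-z_0)\le\varepsilon(q-w),$$
and Lemma 1 gives $e(x,q)\le\varepsilon(q-x)$. Moreover,
$$h(w,q)-h(w,z)\le\varepsilon\big(q-\max\{w,z\}\big)\qquad\text{for all }z\le q.$$
This follows from minimality when $z\ge w$, and from the bound on $g(w,q)$ when $z<w$. By (5), $\sigma_-(q)\ge0$. So $q\in P$, which proves the claim.

Next, $m=\sup A$ belongs to $A$. Indeed, suppose that points $w_n\in A$ increase strictly to $m$. Their successors $q_n$ also tend to $m$, so $g(m,m)=\lim g(w_n,q_n)=0$. Hence $m\in P$, and
$$e(x,m)\le\varepsilon(w_n-x)+g(w_n,m)\longrightarrow\varepsilon(m-x).$$
As $m$ has no successor, $m=y$. Thus $e(x,y)\le\varepsilon(y-x)$, and we let $\varepsilon\downarrow0$. ∎

## 5. Proof of the theorem

The stable pairs $(t,x)$ form a closed set, and $J$ is countable. So under the hypotheses of either part, the following values are stable and satisfy (S): $u(t)$ for $t\notin J$, $u_l(t)$ for $t>0$, and $u_r(t)$ for $t<T$. In particular, (a) holds.

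Let $\nu$ be the non-atomic part of $u'$, and put
$$f_+(t)=W'(u_r(t))-\ell(t)+\alpha_+,\qquad f_-(t)=\alpha-f_+(t).$$
By (2), $f_\pm\ge0$ on $[0,T)$. The chain rule and the decomposition of the variation for BV functions [1, Theorem 3.96 and §3.2] read
$$\mathcal E_t(u(t))-\mathcal E_0(u(0))+\int_0^t\ell'u\,ds=\int_0^t(W'(u)-\ell)\,d\nu+\sum_{[0,t]}\big(\mathcal E_s(y)-\mathcal E_s(x)\big),$$
$$\operatorname{Var}_\Psi(u;[0,t])=\alpha_+\nu^+([0,t])+\alpha_-\nu^-([0,t])+\sum_{[0,t]}\Psi(y-x).$$
Hence the left side of (E) minus its right side equals
$$\int_0^tf_+\,d\nu^++\int_0^tf_-\,d\nu^-+\sum_{[0,t]}e_s(x,y).$$
All these terms are nonnegative. So $u$ is a VE solution if and only if
$$f_\pm=0\quad\nu^\pm\text{-a.e.},\qquad\text{and}\qquad e_s(x,y)=0\ \text{ for every half-jump }(s,x,y).\tag{8}$$

**Part 1.** Assume (8). Let $t\in J$ and write $x=u_l(t)$, $m=u(t)$, $y=u_r(t)$.

Suppose that $m>\max\{x,y\}$. Then $0<t<T$, so $x$ is stable. Lemma 2(i) for the pair $(x,m)$, together with (1), gives $h(m,z)\ge\alpha(m-z)$ for $z\in[x,m]$. The mirror image of (4) then gives $\sigma_-(m)>0$. This contradicts the mirror image of Lemma 2(i) for the pair $(m,y)$. The case $m<\min\{x,y\}$ is symmetric, so $m$ lies between $x$ and $y$.

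The triangle inequality gives $e_t(x,y)=0$. Lemma 2(i) and its mirror image now give (c).

If $t\in J^+$ and $t<T$, Lemma 2(i) also gives $f_+(t)=F'(y)\le0$, so $f_+(t)=0$. With (8), this shows that $f_+$ vanishes $(u')^+$-a.e. on $[0,T)$. Since $f_+$ is continuous at every point outside $J=J^+\cup J^-$, it vanishes at every $t<T$ in $\operatorname{supp}(u')^+\setminus J^-$. At such a time, (2) gives $\sigma_+(u_r(t))=0$ as well. This is the first line of (b), and the second is its mirror image.

**Part 2.** Condition (b) gives the first half of (8), because $\nu$ has no atoms. By (a′) and (c), each nontrivial half-jump at an interior time joins two stable points and satisfies the slope condition for its direction. So it has $e=0$ by Lemma 2(ii) or its mirror image.

Only the half-jumps at $0$ and $T$ remain. At $0$, the point $u_r(0)$ is stable, so Lemma 2 shows that $e=0$ is equivalent to (d₀). At $T$, the equation $e=0$ is (d$_T$). If the endpoint value is stable, Lemma 2(ii) applies just as at an interior time. ∎

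## 6. The corrections are necessary

Take
$$W(x)=x^4-6x^2,\qquad\alpha_+=\tfrac32,\qquad\alpha_-=\tfrac12,\qquad\delta(p,z)=12\,\Psi(z-p)^2.$$
This $\delta$ is the model correction $\frac\mu2\Psi^2$ of [3]. It equals $27(z-p)^2$ for $z>p$ and $3(z-p)^2$ for $z<p$. It satisfies (δ1) at every point, so $W'_{ir}\le W'\le W'_{sl}$. It also satisfies (δ2), strictly for distinct points. Expanding gives
$$h(p,z)=(z-p)^2\big[(z+p)^2+2p^2-6\big]+\delta(p,z)+\Psi(z-p)+(W'(p)-\ell)(z-p).\tag{9}$$
If $-\alpha_+\le W'(p)-\ell\le\alpha_-$, this is nonnegative for $z\ge p$. If in addition $p^2\ge\frac32$, it is nonnegative for all $z$. If $W'(p)=\ell-\alpha_+$ and $r>0$, then
$$h(p,p-r)=r\big[(r-1)^2(r+2)+2pr(3p-2r)\big].\tag{10}$$
So every $p\le0$ with $W'(p)=\ell-\alpha_+$ is stable.

Let $y_-<-\sqrt2$ be the smallest root of $W'=2$. For $\ell=\frac32$, the points $0$ and $y_-$ are stable, $g(0,-1)=0$, and
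$$\sigma_-\le0\quad\text{on }[y_-,0].\tag{11}$$
Indeed, for $v\in(-1,0]$, (3) gives $h(v,-1)\le0$. On $[y_-,-1]$, concavity of $W'$ gives $W'_{sl}\ge W'\ge2$.

**Example 1: the sets $J^\mp$ must be removed in (b).** Let $T=2$ and
$$\begin{aligned}
u(t)&=-(1-t)^2,&\ell(t)&=\tfrac32+W'(u(t))&&\text{for }t\le1,\\
u(t)&=y_-,&\ell(t)&=\tfrac32&&\text{for }t>1.
\end{aligned}$$
Then $\ell\in C^1$ and $u(t)$ is stable for every $t$. Conditions (b) and (c) hold by (2) and (11), so $u$ is a VE solution. However, $1\in\operatorname{supp}(u')^+$, while $W'(u_r(1))=2\ne0=\ell(1)-\alpha_+$.

**Example 2: the final time.** Let $\ell\equiv\frac32$, $u=0$ on $[0,T)$, and $u(T)=-\frac14$. Condition (a′) holds, (b) is vacuous in either version, and (c) follows from (11). But $\mathcal E(-\frac14)=\frac1{256}>0=\mathcal E(0)$, so (E) fails.

**Example 3: the initial time.** Let $\ell\equiv-4$, so that $W'(\frac12)=\ell-\alpha_+=-\frac{11}2$. Let $y_+>\sqrt2$ be the largest root of $W'=-\frac{11}2$. Put $u(0)=\frac12$ and $u=y_+$ on $(0,T]$.

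The point $y_+$ is stable, and convexity of $W'$ gives $W'\le-\frac{11}2$ on $[\frac12,y_+]$. So (a′), (c) and both versions of (b) hold. But $h(\frac12,z)\ge0$ for $z\ge\frac12$, whereas $h(\frac12,-\frac12)=-\frac12$ by (10). Thus (d₀) fails, and $u$ is not a VE solution.

**Example 4: (δ2) for increasing triples is not enough.** Let $\ell\equiv\frac32$. For $z<p$ only, replace $\delta(p,z)$ by $3(1+8|p|)(z-p)^2$. This leaves $h(0,\cdot)$ unchanged.

Lemma 1 and criterion (8) use (δ2) only through $\delta(x,x)=0$, so they remain valid. Hence $u=0$ on $[0,T)$, $u(T)=-1$ is a VE solution. But (9) gives $\sigma_-(-\frac18)\ge2-W'(-\frac18)>0$, so (c) fails.

## Appendix. The symmetric quadratic correction

This complement is not used above. It shows that the first correction is not needed for the most common choice of $\delta$.

**Proposition.** *If $\delta(x,y)=\frac\mu2(y-x)^2$ with $\mu\ge0$, then every VE solution satisfies (b) without the removal of $J^\mp$.*

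*Proof.* By symmetry, it suffices to rule out a time $t<T$ in $J^-\cap\operatorname{supp}(u')^+$. Recall that $f_\pm=0$ holds $(u')^\pm$-a.e. on $[0,T)$. Since $f_+$ is right-continuous and $f_+(t)=\alpha$, we must have $t>0$, and $(u')^+$ charges every interval $(s,t)$. Hence $f_+(t-)=0$ and $f_-(t-)=\alpha$. So on some interval $(s_0,t)$, the function $u$ is nondecreasing and smaller than $x:=u_l(t)$. Define the continuous functions
$$G(z)=W(z)-W'(x)z+\tfrac\mu2(z-x)^2,\qquad Q(v)=\frac{G(x)-G(v)}{x-v},\quad Q(x)=0.$$

For $v<x$ near $x$, put $s=\inf\{r\in(s_0,t):u(r)>v\}$ and $p=u_r(s)\in[v,x)$. Then $s\in\operatorname{supp}(u')^+$, so (b) gives $W'(p)=\ell(s)-\alpha_+$. Stability of $p$ therefore reads
$$G(z)-G(p)-G'(p)(z-p)+\alpha(p-z)^+\ge0\qquad\text{for all }z.\tag{12}$$
Taking $z=x$ gives $G'(p)\le Q(p)$, that is, $Q'(p)\ge0$. If $v<p$, Lemma 2(i) at time $s$ gives $G(p)-G(v)\le G'(p)(p-v)$, whence $Q(v)\le Q(p)$. So for every $\eta>0$, the function $Q(v)+\eta v$ can attain its maximum on a fixed short interval $[v_0,x]$ only at $x$. It follows that $G'(p)\le Q(p)\le0$.

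At time $t$, (c) gives $\sigma_-(x)\le0$, while $h_t(x,z)/(x-z)\to\alpha$ as $z\uparrow x$. By superlinear growth, some $z<x$ therefore satisfies
$$h_t(x,z)=G(z)-G(x)+\alpha(x-z)\le0.$$
For this $z$ and for $p$ close to $x$, the left side of (12) is at most $(Q(p)-\alpha)(x-p)<0$. This is a contradiction. ∎
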